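\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\loc}{Loc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\CaSF}{CaSF}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dfan}{\mathcal{S}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{defn}{Definition}

\title{Divisorial Polytopes and Section Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

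\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Ilten and S\"u\ss{} that polarized complexity-one $T$-varieties correspond to divisorial polytopes. It rests on Riemann--Roch for curves and one computation of an integral closure, and uses neither the classification of $T$-varieties nor a combinatorial ampleness criterion. We recover the marked fansy divisor and the support function from the standard charts of a $\Proj$.
\end{abstract}

\section*{Introduction}
The polytope of a polarized toric variety is a Newton polytope: up to scaling, it is the convex hull of the exponents of any monomials generating a power of the polarization. The purpose of this paper is to show that the same observation gives a short proof of the classification of polarized complexity-one $T$-varieties, due to Ilten and S\"u\ss{} \cite[Theorem 3.2]{IS}. Their classifying objects are \emph{divisorial polytopes}, which are certain concave functions $\Psi$ from a lattice polytope to the $\QQ$-divisors on a curve $Y$. Any finite set of monomials with coefficients in $\C(Y)$ spans a concave function of this kind, by taking convex hulls at each point of $Y$. We prove two things:
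\begin{enumerate}
\item the integral closure of the algebra generated by the monomials is the ring of sections of the function they span;
\item apart from a nondegeneracy condition, being a divisorial polytope means being spanned by monomials of degree $k$ for every large $k$.
\end{enumerate}
Since every large power of an ample line bundle is globally generated, the correspondence follows in both directions.

The original proof, whose route is also that of the survey \cite{AIPSV}, passes through three other theories. These are the classification of $T$-varieties by polyhedral divisors and divisorial fans \cite{AH,AHS}, its reformulation by marked fansy divisors using a criterion for open embeddings \cite[Propositions 1.1 and 1.6]{IS}, and the classification of invariant Cartier divisors with its ampleness criterion \cite{PS}. None of these results is used here. We take from this literature the definitions needed to state the theorem, and the separatedness of the variety of a complete divisorial fan. The latter serves only to show that a choice of affine covering does not matter.

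Several of our ingredients have earlier sources. The ring of sections appears in \cite[Section 4]{IS}, where it is computed using \cite{PS}, and a $\Proj$ construction is described in \cite{AIPSV}. Statement 1 is a graded form of a theorem of Langlois \cite[Th\'eor\`eme 2.4]{La}, who deduces it from the affine classification. We prove it directly in a few lines, which lets us reverse the order of deduction. The valuations we use are those of Timashev \cite{Ti}, and obtaining normality from valuations goes back to Demazure \cite{De}. Our convex hulls are known in arithmetic toric geometry as roof functions \cite{BPS}, and our description of charts is a projective analogue of the localization formula in \cite[Section 3]{AHS}.

Section \ref{sec:tvar} collects definitions. In section \ref{sec:dpoly} we state the theorem and record the convex geometry we need. Section \ref{sec:rings} proves the correspondence, without any reference to fans. Section \ref{sec:charts} shows that it agrees with the construction of \cite{IS}, and so completes the proof.

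\section{$T$-Varieties and Support Functions}\label{sec:tvar}
Let $M$ and $N$ be dual lattices and $T=\Spec\C[M]$. Let $Y$ be a smooth projective curve over $\C$, and put $K=\C(Y)$ and $F=\Frac K[M]$. The torus acts on $F$ through the $M$-grading of $K[M]$. Sections of a $\QQ$-divisor are those of its round-down.

A \emph{polarized complexity-one $T$-variety} is a pair $(X,D)$, where $X$ is a normal projective variety of dimension $\dim T+1$ with an effective $T$-action, and $D$ is an invariant ample Cartier divisor. Its invariant line bundle is $\CO(D)$. We call $(X,D)$ a \emph{polarized model of $F$} if an equivariant identification $\C(X)=F$ is fixed. Models are considered up to isomorphisms inducing the identity on $F$.

The following notions come from \cite{AH,AHS,IS,PS}. A \emph{polyhedral divisor} with pointed tailcone $\sigma\subset N_\QQ$ is a sum $\D=\sum\D_P\cdot P$, where each $\D_P$ is empty or a polyhedron with tailcone $\sigma$, and almost all equal $\sigma$. Its \emph{locus} is $\loc\D=\{P\mid\D_P\ne\emptyset\}$, and $\deg\D$ is the Minkowski sum of the $\D_P$. For $w\in\sigma^\vee$ put $\D(w)=\sum_{P\in\loc\D}\min\langle\D_P,w\rangle P$, and set
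$$X(\D)=\Spec\bigoplus_{w\in\sigma^\vee\cap M}H^0(\loc\D,\D(w))\,\chi^w.$$
One calls $\D$ \emph{proper} if its locus is affine, or if its locus is $Y$ and every $\D(w)$ has positive degree or a principal multiple, the degree being positive in the interior of $\sigma^\vee$. Let $\D|_U$ be obtained by making the coefficients outside $U$ empty. If $\loc\D$ is affine and $U\subset\loc\D$ is open, then $X(\D|_U)$ is the preimage of $U$ under $X(\D)\to\loc\D$.

A \emph{divisorial fan} $\dfan$ is a finite set of proper polyhedral divisors, closed under coefficientwise intersection, for which all maps $X(\D\cap\D')\to X(\D)$ are open embeddings. Gluing along them gives $X(\dfan)$. The fan is \emph{complete} if for each $P$ the $\D_P$ and their faces form a subdivision $\dfan_P$ of $N_\QQ$. In this case $X(\dfan)$ is separated \cite[Section 7]{AHS}.

\begin{defn}
A \emph{marked fansy divisor} consists of a sum $\Xi=\sum\Xi_P\cdot P$ and a fan $\Sigma$, some of whose cones are \emph{marked}, subject to the following conditions.
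\begin{enumerate}
\item[(F1)] Each $\Xi_P$ is a polyhedral subdivision of $N_\QQ$ with tailfan $\Sigma$, and almost all equal $\Sigma$.
\item[(F2)] If $\sigma$ is maximal and marked, the polyhedral divisor $\D^\sigma$ formed by the cells with tailcone $\sigma$ is proper.
\item[(F3)] A face $\tau$ of such a $\sigma$ is marked exactly when it meets $\deg\D^\sigma$.
\item[(F4)] A cone with a marked face is marked.
\end{enumerate}
\end{defn}

A complete divisorial fan $\dfan$ \emph{realizes} $\Xi$ if $\dfan_P=\Xi_P$ for all $P$ and the marked cones are the tailcones of the members with locus $Y$. One then writes $X(\Xi)=X(\dfan)$. For the $\Xi$ in the theorem, we will prove that $\dfan$ exists and that $X(\dfan)$ does not depend on it.

\begin{defn}
A \emph{support function} on $\Xi$ is a family $h$ of functions $h_P:N_\QQ\to\QQ$, affine on the cells of $\Xi_P$, with $kh_P(v)\in\ZZ$ whenever $k\in\mathbb N$ and $kv\in N$. The limit $h^0(v)=\lim_{k\to\infty}h_P(kv)/k$ must be independent of $P$, and $h_P=h^0$ for almost all $P$. We write $h\in\CaSF(\Xi)$ if, for every maximal marked $\sigma$, the constant terms of the $h_P$ on the cells $\D^\sigma_P$ form a principal divisor.
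\end{defn}

The invariant Cartier divisor $D_h$ of such an $h$ is additive in $h$ and is given by local equations \cite[Section 3]{PS}. Let $\D\in\dfan$ and let $U\subset\loc\D$ be open, with $U=Y$ if $\loc\D=Y$. If $h_P=\langle\cdot,u\rangle+\ord_Pf$ on $\D_P$ for all $P\in U$, then $D_h=-\dv(f\chi^u)$ on $X(\D|_U)$. One calls $h$ \emph{ample} if $D_h$ is ample. The dual of $h$ is defined by
$$\Box_h=\{u\in M_\QQ\mid\langle\cdot,u\rangle\ge h^0\},\qquad
h^*_P(u)=\min_{v\text{ vertex of }\Xi_P}\big(\langle v,u\rangle-h_P(v)\big).$$

\section{Divisorial Polytopes}\label{sec:dpoly}
By a \emph{concave divisor} we mean a nonempty polytope $\Box\subset M_\QQ$ with piecewise affine concave functions $\Psi_P:\Box\to\QQ$ for $P\in Y$, almost all zero. We write $\Psi(u)=\sum\Psi_P(u)P$. The same information is carried by the polyhedra
$$E_P=\{(u,a)\in\Box\times\QQ\mid a+\Psi_P(u)\ge0\}.$$

\begin{defn}
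A concave divisor with $\Box$ of full dimension is a \emph{divisorial polytope} if
\begin{enumerate}
\item[(D1)] $\deg\Psi$ is positive on the interior of $\Box$;
\item[(D2)] at each vertex $u$ of $\Box$, the divisor $\Psi(u)$ has positive degree or is principal;
\item[(D3)] the vertices of every $E_P$ lie in $M\times\ZZ$.
\end{enumerate}
\end{defn}
By (D3), $\Box$ is a lattice polytope. Full dimension is implicit in \cite[Theorem 3.2]{IS}, since tailcones are pointed.

For any concave divisor, put $\Psi_P^*(v)=\min_{u\in\Box}(\langle v,u\rangle-\Psi_P(u))$. As $E_P$ is the intersection of its nonvertical supporting half-spaces,
\begin{equation}\label{eq:dual}
(u,a)\in E_P\iff\langle v,u\rangle+a\ge\Psi_P^*(v)\text{ for all }v\in N_\QQ.
\end{equation}

Now let $\Psi$ be a divisorial polytope. For $u\in\Box$, let $\Box_u$ be the smallest face containing $u$, and let $\sigma_u$ be the inner normal cone at $u$. Thus $w\in\sigma_u^\vee$ if and only if $u+\varepsilon w\in\Box$ for small $\varepsilon>0$. Put
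$$\Delta_P^u=\{v\in N_\QQ\mid\langle v,u\rangle-\Psi_P(u)=\Psi_P^*(v)\}.$$
These polyhedra are cut out at height one by the normal fan of $E_P$. They therefore form the subdivision $\Xi_P$ induced by $\Psi_P^*$, and the maximal ones correspond to the vertices of $E_P$. If we write $\Psi_P(u+w)=\Psi_P(u)+\min_i\langle v_i,w\rangle$ for small $w\in\sigma_u^\vee$, then $\Delta_P^u=\conv\{v_i\}+\sigma_u$. Hence $\Delta^u_P$ has tailcone $\sigma_u$, and
\begin{equation}\label{eq:slope}
\min\langle\Delta_P^u,w\rangle=\frac{\Psi_P(u+\varepsilon w)-\Psi_P(u)}{\varepsilon}\qquad(w\in\sigma_u^\vee,\ 0<\varepsilon\ll1).
\end{equation}
Let $\Xi=\sum\Xi_P\cdot P$, let $\Sigma$ be the normal fan of $\Box$, and mark $\sigma_u$ if $\deg\Psi$ vanishes on $\Box_u$.

\begin{thm}[Ilten--S\"u\ss]\label{thm:main}
For every divisorial polytope $(\Psi,\Box)$, the sum $\Xi$ is a marked fansy divisor, $\Psi^*\in\CaSF(\Xi)$, and
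\begin{enumerate}
\item $\Psi^*$ is ample;
\item $(\Psi^{**},\Box_{\Psi^*})=(\Psi,\Box)$.
\end{enumerate}
The map $\Psi\mapsto(X(\Xi),D_{\Psi^*})$ is a bijection from the divisorial polytopes on $Y$ to the polarized models of $F$. Every polarized complexity-one $T$-variety arises in this way for some $Y$.
\end{thm}

The proof occupies the next two sections. Both use the following description of the points of degree zero.

\begin{lemma}\label{lem:zero}
Let $\Psi$ be a divisorial polytope and $u\in\Box$. Then $\deg\Psi(u)\ge0$, with equality if and only if $\sigma_u$ is marked. In that case $\Psi(u)$ has a principal multiple, and a vertex of some $E_P$ can lie over $u$ only if $u$ is a vertex of $\Box$.
\end{lemma}
\begin{proof}
Write $u=\sum\lambda_iu_i$ as a convex combination of all vertices of $\Box_u$, with $\lambda_i>0$. Then $\Psi(u)\ge\sum\lambda_i\Psi(u_i)$, and the right side has nonnegative degree. If $\deg\Psi(u)=0$, the two sides are equal and each $\Psi(u_i)$ is principal, which gives the last sentence. The claim on marks holds because a nonnegative concave function on $\Box_u$ that vanishes at a relative interior point is zero.
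\end{proof}

\section{Section Rings}\label{sec:rings}
A \emph{monomial} is an element $s=f\chi^{ku}t^k$ of $K[M][t]$ with $f\in K^*$, $k>0$ and $ku\in M$. We say that it has \emph{degree} $k$ and \emph{lies over} $u$, and we put $p_P(s)=(u,\ord_P(f)/k)$.

For a concave divisor $\Psi$, let $R(\Psi)$ be the $\C$-span of $1$ and the monomials with $p_P(s)\in E_P$ for all $P$. Explicitly,
$$R(\Psi)=\C\oplus\bigoplus_{k>0}\ \bigoplus_{u\in\Box\cap\frac1kM}H^0(Y,k\Psi(u))\,\chi^{ku}t^k.$$
For $P\in Y$ and $v\in N_\QQ$, the formula
$$\nu_{P,v}(f\chi^wt^k)=\ord_Pf+\langle v,w\rangle-k\Psi_P^*(v),$$
extended to sums by taking the minimum over the terms, defines a valuation. By \eqref{eq:dual}, $R(\Psi)$ is the subset of the normal ring $K[M][t]$ where all $\nu_{P,v}$ are nonnegative. It is thus a ring, and is integrally closed in $F(t)$.

\begin{prop}\label{prop:corr}
The equation
$$R(\Psi)=\bigoplus_{k\ge0}H^0(X,kD)\,t^k$$
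defines a bijection between divisorial polytopes $\Psi$ on $Y$ and polarized models $(X,D)$ of $F$. Every polarized complexity-one $T$-variety is such a model for some $Y$.
\end{prop}

We first prove the two statements from the introduction.

\begin{defn}
A finite set $G$ of monomials \emph{spans} $\Psi$ if for all $P\in Y$
$$E_P=\conv\{p_P(s)\mid s\in G\}+\QQ_{\ge0}\cdot(0,1).$$
\end{defn}
Every nonempty finite set of monomials spans exactly one concave divisor.

\begin{lemma}\label{lem:closure}
If $G$ spans $\Psi$, then $R(\Psi)$ is the integral closure of $\C[G]$ in $F(t)$.
\end{lemma}
\begin{proof}
The ring $R(\Psi)$ contains $G$ and is integrally closed. By \cite[Corollary 5.22]{AM}, it remains to show that each monomial $r\in R(\Psi)$ lies in each valuation ring $V\supset\C[G]$ of $F(t)$. Since $Y$ is complete, $V$ contains $\CO_{Y,P}$ for some $P$. Write $p_P(r)$ as a convex combination of vertices of $E_P$ plus a nonnegative multiple of $(0,1)$. Clearing denominators gives
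\begin{equation}\label{eq:power}
r^m=q\prod_{s\in G}s^{m_s},\qquad m>0,\quad m_s\ge0,\quad q\in\CO_{Y,P},
\end{equation}
where $m_s>0$ only if $p_P(s)$ is a vertex of $E_P$. Hence $r^m\in V$, and so $r\in V$.
\end{proof}

\begin{lemma}\label{lem:span}
A concave divisor $\Psi$ is a divisorial polytope if and only if $\Frac R(\Psi)=F(t)$ and, for every large $k$, some finite set of monomials of degree $k$ spans $\Psi$.
\end{lemma}
\begin{proof}
Let $\Psi$ be a divisorial polytope. The vertices of all the $E_P$ lie over finitely many points $u\in M$. For these $u$ and all large $k$, the divisor $\lfloor k\Psi(u)\rfloor$ is base point free: it has large degree, or else it is principal by lemma \ref{lem:zero} and (D2). Let $G$ be the union of bases of the spaces $H^0(Y,k\Psi(u))\chi^{ku}t^k$. At a vertex $(u,-\Psi_P(u))$ of $E_P$ the number $k\Psi_P(u)$ is an integer, so some basis element has $\ord_Pf=-k\Psi_P(u)$. Thus $G$ spans $\Psi$.

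Next fix an interior point $u$ of $\Box$ and $(w,j)\in M\times\ZZ$. For $k$ large and divisible, $k\Psi(u)$ is very ample, so $K\subset\Frac R(\Psi)$. Since $(ku+w)/(k+j)$ tends to $u$, Riemann--Roch also gives a nonzero element of $R(\Psi)$ of multidegree $(ku+w,k+j)$. Hence $\chi^wt^j\in\Frac R(\Psi)$.

For the converse, use spanning sets of two consecutive degrees $k$ and $k+1$. A vertex of $E_P$ becomes integral when multiplied by either number, which gives (D3). At a vertex $u$ of $\Box$, both $k\Psi(u)$ and $(k+1)\Psi(u)$ have nonzero sections. So either $\deg\Psi(u)>0$, or both divisors are principal, and then so is their difference. This gives (D2).

Finally, $R(\Psi)$ is multigraded with fraction field $F(t)$, so each $q\chi^w$ with $q\in K^*$ is a quotient of two of its monomials of equal degree. Varying $w$ shows that $\Box$ has full dimension. Taking $w=0$ and $q$ nonconstant shows that $\deg\Psi$ is positive somewhere. Being concave and nonnegative, it satisfies (D1).
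\end{proof}

\begin{proof}[Proof of proposition \ref{prop:corr}]
Let $\Psi$ be a divisorial polytope and $R=R(\Psi)$. By the lemmas, $R$ is the integral closure of an algebra $\C[G]$ in a finite extension of its fraction field. It is therefore finitely generated, by Noether's theorem \cite[Corollary 13.13]{Ei}. Thus $X=\Proj R$ is a normal projective $T$-variety with function field $F$.

Write $X_s=\Spec R[1/s]_0$. For any spanning set $G$, the $X_s$ with $s\in G$ cover $X$, because $R$ is integral over $\C[G]$. Hence $X$ is covered by charts $X_{ss'}$ with $\deg s'=\deg s+1$. On such a chart $s'/s$ is a unit of degree one. So $\CO_X(1)$ is invertible with powers $\CO_X(k)$, and is therefore ample. Let $D$ be the divisor of its invariant rational section $t$. Since $R$ is normal of dimension at least two, functions on the complement of the vertex of $\Spec R$ extend, and so $H^0(X,kD)t^k=R_k$. We note for later that a monomial $s=f\chi^{ku}t^k\in R$ generates $\CO_X(k)$ on $X_s$, that is,
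\begin{equation}\label{eq:local}
kD=-\dv(f\chi^{ku})\quad\text{on }X_s.
\end{equation}

Conversely, let $(X,D)$ be a polarized complexity-one $T$-variety. Each $H^0(X,kD)$ has a basis of eigenfunctions, so eigenfunctions generate $\C(X)$. Their weights form a subgroup of $M$, which is all of $M$ since the action is effective. Choosing eigenfunctions for a basis of $M$ identifies $\C(X)$ with $\Frac K[M]$, where $K=\C(X)^T$. This field has transcendence degree one, so $K=\C(Y)$ for some $Y$, and $(X,D)$ is a polarized model of $F$.

As for any ample divisor on a normal projective variety, the ring $A=\bigoplus H^0(X,kD)t^k$ is normal with fraction field $F(t)$ and determines $(X,D)$. Moreover, it is integral over $\C[A_k]$ whenever $kD$ is base point free, hence for all large $k$. For such $k$, let $\Psi^{(k)}$ be spanned by a monomial basis of $A_k$. Lemma \ref{lem:closure} gives $A=R(\Psi^{(k)})$. Now a concave divisor with a spanning set is determined by its ring, since $E_P$ is generated in the same way by the points $p_P(s)$ of all monomials of that ring. So all $\Psi^{(k)}$ equal a single $\Psi$. By lemma \ref{lem:span} it is a divisorial polytope, and by the same observation it is the only one with ring $A$.
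\end{proof}

\begin{remark}
One can also read off the isomorphism classes of pairs $(X,\CO(D))$. Two equivariant identifications of the function field differ by an isomorphism of curves and a substitution $\chi^u\mapsto c(u)\chi^u$, with $c:M\to K^*$ a homomorphism. The substitution changes $\Psi$ by the linear extension of $u\mapsto-\dv c(u)$. The invariant divisors linearly equivalent to $D$ are the $D+\dv(q\chi^w)$, and these correspond to $u\mapsto\Psi(u+w)+\dv q$ on $\Box-w$. So two divisorial polytopes give equivariantly isomorphic pairs exactly when they are related by these operations.
\end{remark}

\begin{ex}
The running example of \cite{IS} has $Y=\mathbb P^1$, $\Box=[-2,2]$, $\Psi_0(u)=\min\{2u+2,u+1,2\}$ and $\Psi_1(u)=\Psi_\infty(u)=-u/2$. In the coordinate $z$, it is spanned by
$$\frac{z^2}{z-1}\chi^{-2}t,\qquad\chi^{-1}t,\qquad\frac{z-1}{z^2}\chi t,\qquad\frac{z-1}{z^2}\chi^2t.$$
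\end{ex}

\section{Affine Charts}\label{sec:charts}
Fix a divisorial polytope $\Psi$, with ring $R$ and polarized model $(X,D)$. For a monomial $s\in R$, define $\D^s$ by
$$\D^s_P=\{v\in N_\QQ\mid\nu_{P,v}(s)=0\}.$$
The valuations are nonnegative on $R$, so $\D^{ss'}=\D^s\cap\D^{s'}$.

\begin{lemma}\label{lem:chart}
Let $s=f\chi^{ku}t^k\in R$. Then $\D^s$ is a proper polyhedral divisor with coefficients $\Delta_P^u$ on its locus, and $X(\D^s)=X_s$. The locus is $Y$ if and only if $\sigma_u$ is marked.
\end{lemma}
\begin{proof}
The divisor $Z=\dv f+k\Psi(u)$ is effective, and
$$\nu_{P,v}(s)=Z_P+k\big(\langle v,u\rangle-\Psi_P(u)-\Psi_P^*(v)\big)$$
is a sum of two nonnegative terms. So $\D^s_P$ is empty on the support of $Z$ and equals $\Delta_P^u$ elsewhere. The locus is $Y$ exactly when $\deg\Psi(u)=0$, that is, when $\sigma_u$ is marked. In that case \eqref{eq:slope} shows that $\D^s(w)$ is $\QQ$-linearly equivalent to $\Psi(u+\varepsilon w)/\varepsilon$, so $\D^s$ is proper by lemma \ref{lem:zero} and (D1).

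A function $q\chi^w$ is regular on $X_s$ if and only if $q\chi^ws^m\in R$ for large $m$. With $\varepsilon=1/(mk)$, this means that $u+\varepsilon w\in\Box$ and
$$\dv q+mZ+\frac{\Psi(u+\varepsilon w)-\Psi(u)}{\varepsilon}\ge0.$$
For large $m$, by \eqref{eq:slope}, this says that $w\in\sigma_u^\vee$ and $\dv q+\D^s(w)\ge0$ away from $Z$. Thus $X_s=X(\D^s)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
\emph{The marks.} We saw (F1) in section \ref{sec:dpoly}, and (F4) holds because larger cones correspond to smaller faces. Let $\sigma=\sigma_u$ be maximal and marked. Then $\Psi(u)=-\dv f$ for some $f$, and $\D^\sigma=\D^s$ with $s=f\chi^ut$. This gives (F2). By \eqref{eq:slope},
$$\min\langle\deg\D^\sigma,w\rangle=\deg\Psi(u+\varepsilon w)/\varepsilon\ge0\qquad(w\in\sigma^\vee).$$
Hence $\deg\D^\sigma\subset\sigma$, and $\deg\D^\sigma$ meets the face $\sigma\cap w^\perp=\sigma_{u+\varepsilon w}$ exactly when $\deg\Psi(u+\varepsilon w)=0$. By lemma \ref{lem:zero}, this is (F3).

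\emph{The support function.} The function $\Psi_P^*$ is the minimum of $\langle\cdot,u\rangle+a$ over the vertices $(u,a)\in M\times\ZZ$ of $E_P$. So $\Psi^*$ is a support function with linear part $\min\langle\cdot,\Box\rangle$, and $\Box_{\Psi^*}=\Box$. Its constant terms for a maximal cone $\sigma_u$ form the divisor $-\Psi(u)$, so $\Psi^*\in\CaSF(\Xi)$ by (D2). For $u\in\Box$ we have $\langle v,u\rangle-\Psi_P^*(v)\ge\Psi_P(u)$, with equality at any vertex of $\Delta_P^u$. Thus $\Psi^{**}=\Psi$.

\emph{The variety.} Take a spanning set $G$ of a single degree, and let $\dfan$ be the finite set of all $\D^s$ with $s$ a nonempty product of elements of $G$. Since $X_{ss'}=X_s\cap X_{s'}$, lemma \ref{lem:chart} shows that $\dfan$ is a divisorial fan with $X(\dfan)=X$. Every maximal cell of $\Xi_P$ occurs in it, because $G$ spans $\Psi$. Every cone of $\Sigma$ occurs as a tailcone: multiply elements of $G$ lying over the vertices of the corresponding face. By the last assertion of lemma \ref{lem:chart}, $\dfan$ realizes $\Xi$.

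Let $\dfan'$ be any other fan realizing $\Xi$, and let $x\in X$. Choose $r\in G$ with $x\in X_r$, a valuation ring $V$ of $F$ dominating $\CO_{X,x}$, and $P$ with $\CO_{Y,P}\subset V$. By \eqref{eq:power}, $1=q\prod(s/r)^{m_s}$ with all factors in $V$, so these factors are units. Hence $x\in X_s$ for some $s$ such that $p_P(s)$ is a vertex of $E_P$. Say $s$ lies over $u$.
\begin{itemize}
\item If $\sigma_u$ is marked, it is maximal by lemma \ref{lem:zero}. The member of $\dfan'$ with locus $Y$ and tailcone $\sigma_u$ can then only be $\D^{\sigma_u}=\D^s$.
\item Otherwise, choose $\D'\in\dfan'$ whose coefficient at $P$ is the maximal cell $\D^s_P$. Both $\D'$ and $\D^s$ have affine locus, and they agree on a neighbourhood $U$ of $P$. The chart $X(\D^s|_U)=X(\D'|_U)$ contains $x$, because $\CO_{Y,P}\subset V$.
\end{itemize}
So $X$ is covered by charts that it shares with $X(\dfan')$. As $X$ is complete and $X(\dfan')$ is separated and irreducible, the two coincide. Thus $X(\Xi)$ is well defined and equals $X$.

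\emph{The divisor.} For $s=f\chi^{ku}t^k\in G$, the definition of $\D^s$ says that $k\Psi_P^*=\langle\cdot,ku\rangle+\ord_Pf$ on $\D^s_P$. By \eqref{eq:local}, $kD_{\Psi^*}=kD$ on each of the above charts. Since $X$ is normal, $D_{\Psi^*}=D$, and so $\Psi^*$ is ample. The remaining assertions are now proposition \ref{prop:corr}.
\end{proof}

\begin{ex}
In the example of section \ref{sec:rings}, the four monomials give the cells $[2,\infty)$, $[1,2]$, $[0,1]$ and $(-\infty,0]$ of $\Xi_0$, in this order. The first and last have locus $\mathbb P^1$, and the other two have locus $\mathbb P^1\setminus\{1,\infty\}$. Thus both rays of $\Sigma$ are marked, as in \cite{IS}.
\end{ex}

\end{document}
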